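\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cb}{\binom{2k}{k}}
\allowdisplaybreaks[4]

\title{\bf Twenty Infinite Binomial Sums\\ Evaluated by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ablinger proved twenty of Sun's conjectures on binomial and inverse binomial
sums by a machine reduction of cyclotomic harmonic polylogarithms. We prove all
twenty without a computer. We treat both kinds of sums as one series, taken over
the integers or over the half-integers. A differentiation rule settles weights
two and three. For weights four to six we also need a few Taylor coefficients of
two summation formulas, and we prove both formulas by telescoping.
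\end{abstract}

\section{Introduction}

This article gives a short and self-contained proof of twenty evaluations such as
\begin{align*}
\sum_{k=1}^\infty\frac{S_1(2k)-S_1(k)+2/k}{k^4\cb}&=\frac{11}{9}\zeta_5,\\
\sum_{k=1}^\infty\frac{3S_4(k)-1/k^4}{k^2\cb}&=\frac{163\pi^6}{136080},\\
\sum_{k=0}^\infty\frac{\cb}{(2k+1)16^k}\Bigl(33\,O_5(k)+\frac4{(2k+1)^5}\Bigr)
 &=\frac{35}{288}\pi^3\zeta_3+\frac{1003}{96}\pi\zeta_5,
\end{align*}
where $\zeta_j=\sum_{i\ge1}i^{-j}$, $S_j(k)=\sum_{i=1}^k i^{-j}$ and
$O_j(k)=\sum_{i=0}^k(2i+1)^{-j}$.

Sums of this kind occur in number theory \cite{Lesh,Zucker} and in the expansion
of Feynman integrals \cite{DK}. The twenty identities were conjectured by Sun
\cite{Sun}. Their proof is the concluding result of Ablinger's article
\cite{Abl}, which has no numbered main theorem, and we state that result as
Theorem~\ref{main}. Ablinger converts each sum into cyclotomic harmonic
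polylogarithms and reduces these with a computed database of relations. At
cyclotomy $6$ and weight $5$ there are already $16807$ such polylogarithms, and
four of the identities have weight $6$. We need neither this database nor his
tables of base identities, and we do not reprove those tables.

The running example of \cite{Abl} shows how our proof works. A special case of
Lemma~\ref{lemA} is
\[
\sum_{k=1}^\infty\frac{3+2\eps/k}{k^2\cb}\prod_{m=1}^k\Bigl(1+\frac\eps m\Bigr)^{-2}
=\sum_{m=1}^\infty\frac1{(m+\eps)^2}.
\]
One differentiation at $\eps=0$ turns this into
\[
\sum_{k=1}^\infty\frac{3S_1(k)-1/k}{k^2\cb}=\zeta_3 .
\]
At higher weight, differentiation produces unwanted products of harmonic sums,
and the task is to avoid or cancel them. We proceed in three steps.
\begin{enumerate}
\item Write all sums with the single kernel $\Gamma(n)^2/\Gamma(2n+1)$, and allow
the range of $n$ to be shifted.
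\item Sum two deformations of this series in terms of gamma functions.
\item Compare Taylor coefficients, mostly along the lines on which the harmonic
sum of order two drops out.
\end{enumerate}
On these lines the two deformations have proportional terms of degree four. The
one troublesome product therefore cancels between them, which gives the two
hardest identities, \eqref{T19} and \eqref{T20}.

The tools are known. Lemma~\ref{lemA} is a series acceleration of the type studied
in \cite{HP,CZ}, and it contains generating functions of Leshchiner \cite{Lesh}
and of Bailey, Borwein and Bradley \cite{BBB}. Lemma~\ref{gosper} is Gosper's
${}_5F_4(1/4)$ sum, see \cite{GS,GR}. We prove both in the manner of Wilf and
Zeilberger \cite{WZ}. Closest in method is the work of Chu \cite{Chu1,Chu2}, who
derives some of Sun's conjectures from hypergeometric transformations. Au \cite{Au}
has automated such coefficient extractions, and he points out that different
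WZ pairs with the same hypergeometric part yield more together than separately.
Differentiation in the summation index is used by Hou and Sun \cite{HS}. Formulas
of weight three for a general angle, as in Lemma~\ref{closed}, appear in
\cite{Zucker,DK,Rag}, and Campbell \cite{Camp} has given a separate proof of
\eqref{T1}. What we add is the choice of deformations, shifts and lines that
reduces the whole list to a short calculation. We know of no earlier proof of the
whole list that can be checked without a machine.

Section~2 introduces the shifted sums and their generating functions. Section~3
proves the two summation formulas, and Section~4 extracts their coefficients.
Section~5 states the twenty identities and assembles the proof.

\section{Generating Functions and Shifted Binomial Sums}

Put $w(n)=\Gamma(n)^2/\Gamma(2n+1)$. For integers $k$ this gives
\begin{equation}\label{w}
w(k)=\frac1{k^2\cb}\quad(k\ge1),\qquad
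w\bigl(k+\tfrac12\bigr)=\frac{\pi\cb}{(2k+1)16^k}\quad(k\ge0).
\end{equation}
Let the shift $\xi$ be either $-\frac12$ or close to $0$. From now on the indices
$l,m,n$ run through $\xi+1,\xi+2,\dots$ unless stated otherwise. We use the
following functions of $n$:
\[
h_j=\sum_{m\le n}\frac1{m^j},\qquad g_j=\sum_{m<n}\frac1{m^j},\qquad
g_{2,2}=\sum_{l<m<n}\frac1{l^2m^2},\qquad \lambda_j=3h_j-\frac1{n^j}.
\]
For a function $f$ of $n$ we write
\[
\av f_\xi=\sum_n w(n)f(n),\qquad \av f=\av f_0,\qquad
[f]=\frac3{\pi^2}\av f_{-1/2}.
\]
If $\xi=0$, then $h_j=S_j(n)$. If $\xi=-\frac12$ and $n=k+\frac12$, then
\begin{equation}\label{dict}
h_j=2^jO_j(k),\qquad \frac1{n^j}=\frac{2^j}{(2k+1)^j},\qquad
\sum_{k=0}^\infty\frac{\cb f(k+\frac12)}{(2k+1)16^k}=\frac\pi3[f].
\end{equation}
The symbols $\partial_\xi$ and $\partial_\eps$ denote derivatives at $\xi=0$ and
at $\eps=0$. The shift accounts for the sums containing $S_1(2k)$, because for
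integers $n\ge1$
\begin{equation}\label{D}
w'(n)=-2D\,w(n),\qquad\text{where } D=S_1(2n)-S_1(n-1).
\end{equation}

We have $w(n)=O(4^{-n})$, and every $f$ below grows at most polynomially in $n$.
Both bounds are uniform when $\xi$ and the other parameters vary in small complex
neighbourhoods. This justifies all termwise differentiations and expansions.

For $0<\theta<\pi$ let
\[
x=2\sin\frac\theta2,\qquad F_f(\theta)=\sum_n w(n)f(n)x^{2n},\qquad
c(\xi)=\frac{\Gamma(1+\xi)^2}{\Gamma(1+2\xi)}.
\]
Then $\av f_\xi=F_f(\pi/3)$. Also $c(\xi)=1+O(\xi^2)$ and $c(-\frac12)=0$.

\begin{lemma}\label{rule}
With $\Delta f(n)=f(n+1)-f(n)$ we have
\[
F_f'=\cot\frac\theta2\cdot F_{nf},\qquad
F_f''=c(\xi)f(\xi+1)x^{2\xi}+F_{n^2\Delta f}.
\]
\end{lemma}
\begin{proof}
We have $(x^{2n})'=n\cot(\theta/2)x^{2n}$ and
$(x^{2n})''=2n(2n-1)x^{2n-2}-n^2x^{2n}$. The second formula gives
$w(n)(x^{2n})''=c(n-1)x^{2n-2}-c(n)x^{2n}$, where $c(n)=n^2w(n)$. Multiply by
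$f(n)$ and sum.
\end{proof}

The Clausen function $\Cl_j(\theta)$ is $\sum_{k\ge1}k^{-j}\cos k\theta$ for odd
$j$ and $\sum_{k\ge1}k^{-j}\sin k\theta$ for even $j$. Thus
$\Cl_1(\theta)=-\log x$ and $\Cl_j'=(-1)^j\Cl_{j-1}$.

\begin{lemma}\label{closed}
For $\xi=0$ we have $F_{g_{2,2}}=\theta^6/720$ and
\begin{align}
F_{1/n}&=\theta^2\log x+2\theta\Cl_2(\theta)+2\Cl_3(\theta)-2\zeta_3,\label{F1}\\
F_{g_1}&=-2\theta\Cl_2(\pi-\theta)+4\Cl_3(\pi-\theta)+3\zeta_3,\label{F2}\\
F_{g_3}&=\theta^2\bigl(\Cl_3(\theta)-\zeta_3\bigr)-6\theta\Cl_4(\theta)
        +12\bigl(\zeta_5-\Cl_5(\theta)\bigr),\label{F3}\\
F_D&=\tfrac12\theta^2\log x+\zeta_3-\Cl_3(\theta),\label{F4}\\
\partial_\xi F_{g_2}&=2\bigl(\zeta_5-\Cl_5(\theta)\bigr)-\zeta_3\theta^2.\label{F5}
\end{align}
For $\xi=-\frac12$ we have
\begin{equation}\label{F6}
F_{1/n}=2\pi\bigl(\theta\log x+\Cl_2(\theta)\bigr),\qquad
F_{S_1(2n-1)}=4\pi\Cl_2\bigl(\pi-\tfrac\theta2\bigr)-2\pi\Cl_2(\pi-\theta).
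\end{equation}
\end{lemma}
\begin{proof}
For $\xi$ near $0$, both $F_f$ and $F_f'$ vanish at $\theta=0$. By
Lemma~\ref{rule}, the functions $F_1$, $F_{g_2}$, $F_{g_{2,2}}$ are therefore the
two-, four- and sixfold integrals of $c(\xi)x^{2\xi}$ from $0$. At $\xi=0$ they
equal $\theta^2/2$, $\theta^4/24$, $\theta^6/720$, and Lemma~\ref{rule} gives
\[
F_{1/n}'=\tfrac12\theta^2\cot\tfrac\theta2,\qquad
F_{g_1}''=F_n=\theta\tan\tfrac\theta2,\qquad F_{g_3}''=F_{1/n}.
\]
The right sides of \eqref{F1}--\eqref{F3} satisfy these equations and the same
initial conditions.

Next, $\partial_\xi F_1$ and $\partial_\xi F_{g_2}$ are the two- and fourfold
integrals of $2\log x=-2\Cl_1(\theta)$. This gives \eqref{F5} and
$\partial_\xi F_1=2\Cl_3(\theta)-2\zeta_3$. By \eqref{D} we also have
$\partial_\xi F_1=\theta^2\log x-2F_D$, and \eqref{F4} follows.

For $\xi=-\frac12$ we have $F_1''=0$ and $F_1\sim\pi x$ at $0$. Hence
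$F_1=\pi\theta$, $F_n=\pi\tan\frac\theta2$ and
$F_{1/n}'=\pi\theta\cot\frac\theta2$, which proves the first half of \eqref{F6}.
For $f=S_1(2n-1)$ we have $w(n)n^2\Delta f=\frac n2w(n)+2(n+1)w(n+1)$, so that
\[
F_f''=\tfrac12F_n+\frac{2F_n-\pi x}{x^2}
     =\pi\tan\frac\theta2-\frac\pi2\tan\frac\theta4 .
\]
Since $F_f=O(\theta^3)$, two integrations give the second half.
\end{proof}

Let $C$ be Catalan's constant. With the Legendre symbol, let
$K=\sum_{k\ge1}(\frac k3)k^{-2}$ and $L=\sum_{k\ge1}(\frac k3)k^{-4}$. Sorting the
Clausen series by residue classes gives the standard values
\begin{equation}\label{values}
\begin{gathered}
\Cl_2(\tfrac\pi3)=\tfrac{3\sqrt3}4K,\qquad \Cl_2(\tfrac\pi2)=C,\qquad
\Cl_2(\tfrac{2\pi}3)=\tfrac{\sqrt3}2K,\\
\Cl_3(\tfrac\pi3)=\tfrac13\zeta_3,\qquad \Cl_3(\tfrac\pi2)=-\tfrac3{32}\zeta_3,\qquad
\Cl_3(\tfrac{2\pi}3)=-\tfrac49\zeta_3,\\
\Cl_4(\tfrac\pi3)=\tfrac{9\sqrt3}{16}L,\qquad \Cl_5(\tfrac\pi3)=\tfrac{25}{54}\zeta_5,\qquad
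\Cl_2(\tfrac{5\pi}6)=\tfrac23C-\tfrac{3\sqrt3}{16}K.
\end{gathered}
\end{equation}
For the last one, note that $\Cl_2(\frac\pi6)$ and $\Cl_2(\frac{5\pi}6)$ have sum
$\frac43C$ and difference $\frac12\Cl_2(\frac\pi3)$.

\section{From Deformed Sums to Gamma Functions}

We abbreviate $\Gamma(y+r)\Gamma(y-r)$ to $\Gamma(y\pm r)$.

\begin{lemma}\label{lemA}
Let $\eps,r,\rho$ be small complex numbers. Put $X=r^2$, $Y=\rho^2$, $Z=X-Y$ and
\[
A=\Bigl(3+\frac{2\eps}n+\frac Z{n^2}\Bigr)
\prod_{m<n}\Bigl(\Bigl(1+\frac Z{m^2}\Bigr)^2-\frac{4X}{m^2}\Bigr)
\prod_{m\le n}\frac{m^2}{(m+\eps)^2-X}.
\]
Then, with a limit understood if $Z=0$,
\[
\av A=\frac1Z\Bigl(\frac{\Gamma(1+\eps\pm r)}{\Gamma(1+\eps\pm\rho)}-1\Bigr),\qquad
[A]=\frac{3\,\Gamma(\frac12+\eps\pm r)}{\pi\,\Gamma(1+\eps\pm\rho)}.
\]
\end{lemma}
\begin{proof}
By analyticity we may take $r,\rho$ real with $Z\ne0$, and we allow all real
$\eps>-\frac14$. Let $\nu\in\{0,\frac12\}$. In this proof $n$ runs through
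$\nu,\nu+1,\dots$. Put
\[
M_n=(n+\eps)^2-X,\qquad P_n=(n^2+Z)^2-4Xn^2,\qquad Q_n=3n^2+2\eps n+Z,
\]
\[
T_\nu=1,\qquad T_{n+1}=\frac{P_nT_n}{(2n+1)(2n+2)M_{n+1}},\qquad
\Sigma(\eps)=\sum_nQ_nT_n .
\]
Replacing $\eps$ by $\eps-1$ changes $Q_n$ to $Q_n-2n$ and $T_n$ to
$T_nM_n/M_\nu$. Since $Q_n\cdot(n^2+2\eps n-Z)=4n^2(n+\eps)^2-(n^2+Z)^2$, we have
\[
(Q_n-2n)M_n-(\eps^2-Y)Q_n=2n(2n-1)M_n-P_n .
\]
After multiplication by $T_n$ the right side is $G_n-G_{n+1}$, where
$G_n=2n(2n-1)M_nT_n$. As $G_\nu=0$ and $G_n\to0$, summation gives
$M_\nu\Sigma(\eps-1)=(\eps^2-Y)\Sigma(\eps)$ for $\eps>\frac34$. Hence
\[
\Sigma(\eps)\,\frac{\Gamma(1+\eps\pm\rho)}{\Gamma(1+\nu+\eps\pm r)}
\]
has period $1$. As $\eps\to+\infty$ we have $\Sigma(\eps)=Q_\nu+O(1/\eps)$, and
the gamma quotient is asymptotic to $\eps^{-2\nu}$. The periodic function is
therefore the constant $Z$ if $\nu=0$, and the constant $1$ if $\nu=\frac12$.

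Finally, $w(n)A$ and $Q_nT_n$ have the same ratio of consecutive terms. Comparing
them at $n=1$ gives $\Sigma=Z+Z^2\av A$ for $\nu=0$. Comparing them at
$n=\frac12$ gives $\av A_{-1/2}=\pi\Sigma/M_{1/2}$ for $\nu=\frac12$.
\end{proof}

The same argument proves Gosper's sum. As usual, $(a)_k=a(a+1)\cdots(a+k-1)$.

\begin{lemma}\label{gosper}
Let $a,b,d$ be real, and put $\beta=\frac{a-b+2}2$, $\beta'=\frac{a+b+1}2$,
$e=1+a-2d$. If $a,\beta,\beta',e>0$ and $d<\min(1,\beta,\beta')$, then
\[
\sum_{k=0}^\infty\frac{a+3k}a\cdot
\frac{(a)_k(b)_k(1-b)_k(d)_k}{4^k\,k!\,(\beta)_k(\beta')_k(e)_k}
=\frac{4^d\,\Gamma(e)\Gamma(\beta)\Gamma(\beta')}
      {\Gamma(1+a)\Gamma(\beta-d)\Gamma(\beta'-d)}.
\]
\end{lemma}
\begin{proof}
Write the left side as $\Sigma(d)=\sum_k\frac{a+3k}af_k(d)$. Put $y=1-d$ and
\[
P(k)=4k(k+\beta-1)(k+\beta'-1)=k\bigl((2k+a)(2k+a-1)+b(1-b)\bigr).
\]
Then $e=a+2y-1$ and
\begin{multline*}
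(a+3k)\bigl((k-y)(k+e)(k+e+1)+P(y)\bigr)\\
=P(k)(k+e+1)-(k+a)(k+b)(k+1-b)(k-y),
\end{multline*}
because both sides equal $(a+3k)\bigl(k(k+a)(k+a-1)+yk(3k+2a-1)+yb(1-b)\bigr)$.
Multiply by $f_k(d-1)$. The right side becomes $G_k-G_{k+1}$, where
$G_k=P(k)(k+e+1)f_k(d-1)$ and $G_0=0$. On the left we use
\[
(k-y)(k+e)(k+e+1)f_k(d-1)=-ye(e+1)f_k(d).
\]
Summation gives $e(e+1)\Sigma(d)=4(\beta-d)(\beta'-d)\Sigma(d-1)$. The claimed
value satisfies the same recurrence, so the quotient of the two sides has period
$1$ in $d$.

For $d\le0$ we have $|(d)_k|\le(e)_k$. By dominated convergence, $\Sigma(d)$ has a
finite limit as $d\to-\infty$. The claimed value has a finite nonzero limit, by
Stirling's formula and $\beta+\beta'=a+\frac32$. So the quotient is constant, and
at $d=0$ it is $1$.
\end{proof}

We use this sum with two different shifts.

\begin{lemma}\label{lemB}
Let $t,u,\eps$ be small complex numbers. Put $z=(t+u)/3$ and
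\begin{align*}
B&=\prod_{m<n}\Bigl(1-\frac{(t-u)^2}{m^2}\Bigr)\prod_{m\le n}\frac{m(m+3z)}{(m+t)(m+u)},\\
E&=\prod_{m<n}\Bigl(1+\frac\eps{m+z}\Bigr)\prod_{m\le n}\Bigl(1-\frac{2\eps}{m+z}\Bigr)^{-1}.
\end{align*}
Then
\begin{equation}\label{Bhalf}
[BE]=\frac{4^{z+\eps}\,\Gamma(\frac12+z-2\eps)\Gamma(\frac12+t)\Gamma(\frac12+u)}
{\pi\,\Gamma(\frac12+3z)\Gamma(1+t-z-\eps)\Gamma(1+u-z-\eps)}.
\end{equation}
With $d=(t-2u)/3$, and a limit understood if $dt=0$, we also have
\begin{equation}\label{Bint}
\av B_{-u}=c(-u)\,\frac{1-R}{3dt},
\end{equation}
where
\[
R=\frac{\Gamma(1+d)\,\Gamma(1+3d+u)\,\Gamma(1-2u)\,\Gamma(1-d-u)}
       {\Gamma(1+3d)\,\Gamma(1+2d+u)\,\Gamma(1-u)\,\Gamma(1-2d-2u)}.
\]
\end{lemma}
\begin{proof}
By analyticity we may take the parameters real with $t>2u>0$. The ratio of the
terms $w(n)BE$ at $n+1$ and at $n$ is
\[
\frac{\bigl(n^2-(t-u)^2\bigr)(n+1+3z)}{4(n+\frac12)(n+1+t)(n+1+u)}\cdot
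\frac{(n+z+\eps)(n+1+z)}{(n+z)(n+1+z-2\eps)}.
\]
For $n=k+\frac12$ this is the term ratio in Lemma~\ref{gosper} with
$(a,b,d)=(\frac32+3z,\ \frac12+t-u,\ \frac12+z+\eps)$. Multiplying that sum by our
first term,
\[
\frac{\pi(\frac12+3z)(\frac12+z)}{2(\frac12+t)(\frac12+u)(\frac12+z-2\eps)},
\]
gives $\av{BE}_{-1/2}$ and hence \eqref{Bhalf}.

For $n=k-u$ and $\eps=0$ it is the term ratio with $d=(t-2u)/3$, $a=3d$, $b=-t$.
By the duplication formula, the value in Lemma~\ref{gosper} is then $R$. So the
terms with $k\ge1$ add up to $R-1$. The term $k=1$ is $-3dt\kappa$, where
$\kappa=(1+t)/\bigl((2-4u)(1+t-u)\bigr)$, while $w(n)B$ equals $c(-u)\kappa$ at
$n=1-u$. This proves \eqref{Bint}.
\end{proof}

\section{Relations from Taylor Coefficients}

We use the classical expansions
\begin{align*}
\log\Gamma(1+y)&=-\gamma y+\sum_{j\ge2}\frac{\zeta_j}j(-y)^j,\\
\log\frac{\Gamma(\frac12+y)}{\sqrt\pi}
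 &=-(\gamma+2\log2)y+\sum_{j\ge2}\frac{(2^j-1)\zeta_j}j(-y)^j,\\
\log\frac{\Gamma(y\pm r)}{\Gamma(y)^2}&=\sum_{j\ge1}\frac{\zeta(2j,y)}j\,r^{2j}.
\end{align*}
Here $\zeta(j,y)=\sum_{i\ge0}(i+y)^{-j}$. Its derivative in $y$ is
$-j\zeta(j+1,y)$, and $\zeta(j,\frac12)=(2^j-1)\zeta_j$.

\paragraph{The sum $A$.}
First take $Y=\eps=0$ in Lemma~\ref{lemA}. Then
\[
A=\frac{3n^2+X}{n^2-X}\prod_{m<n}\Bigl(1-\frac X{m^2}\Bigr),\qquad
\av A=\frac1{r^2}\Bigl(\frac{\pi r}{\sin\pi r}-1\Bigr).
\]
The coefficient of $X^2$ is $\av{3g_{2,2}-4g_2/n^2+4/n^4}=31\pi^6/15120$. Since
$\av{g_{2,2}}=(\pi/3)^6/720$, we get
\begin{equation}\label{r1}
\av{g_2/n^2-1/n^4}=-\frac{313\pi^6}{612360}.
\end{equation}

Next take $X=2v$ and $Y=-v$. At $\eps=0$ we have
\begin{equation}\label{A0}
A=3\,\frac{n^2+v}{n^2-2v}\prod_{m<n}\Bigl(1+\frac{9v^2}{m^2(m^2-2v)}\Bigr)
 =3+\frac{9v}{n^2}+9\lambda_4v^2+\cdots
\end{equation}
and
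\[
-\tfrac32\,\partial_\eps\log A=\sum_{m\le n}\frac{3m}{m^2-2v}-\frac n{n^2+v}
=\lambda_1+\Bigl(6h_3+\frac1{n^3}\Bigr)v+\Bigl(12h_5-\frac1{n^5}\Bigr)v^2+\cdots.
\]
Multiplying these two series gives
\begin{multline}\label{A1}
-\tfrac12\,\partial_\eps A=\lambda_1+\Bigl(\frac{9h_1}{n^2}-\frac2{n^3}+6h_3\Bigr)v\\
+\Bigl(3\lambda_1\lambda_4+\frac{18h_3}{n^2}+12h_5+\frac2{n^5}\Bigr)v^2+\cdots.
\end{multline}
With $\eta_j=\zeta(j,1+\eps)$, the first formula of Lemma~\ref{lemA} reads
\begin{align*}
\av A&=\frac{\exp(3\eta_2v+\frac32\eta_4v^2+3\eta_6v^3+\cdots)-1}{3v}\\
&=\eta_2+\tfrac12(\eta_4+3\eta_2^2)v
 +\bigl(\eta_6+\tfrac32\eta_2\eta_4+\tfrac32\eta_2^3\bigr)v^2+\cdots.
\end{align*}
Comparison with \eqref{A0} and \eqref{A1} yields
\begin{gather}
\av{\lambda_4}=\tfrac19\bigl(\zeta_6+\tfrac32\zeta_2\zeta_4+\tfrac32\zeta_2^3\bigr)
 =\frac{163\pi^6}{136080},\label{r2}\\
\av{9h_1/n^2-2/n^3+6h_3}=\zeta_5+3\zeta_2\zeta_3.\label{r3}
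\end{gather}
The second formula of Lemma~\ref{lemA} gives, at $\eps=0$,
\begin{align*}
[A]&=3\exp\bigl(7\zeta_2v+\tfrac{59}2\zeta_4v^2+\cdots\bigr),\\
-\tfrac12\,\partial_\eps\log[A]&=2\log2+15\zeta_3v+123\zeta_5v^2+\cdots.
\end{align*}
The coefficients of $v^2$ in \eqref{A0} and \eqref{A1} therefore satisfy
\begin{gather}
[\lambda_4]=\tfrac16\bigl(59\zeta_4+49\zeta_2^2\bigr)=\frac{121\pi^4}{360},\label{r4}\\
\Bigl[3\lambda_1\lambda_4+\frac{18h_3}{n^2}+12h_5+\frac2{n^5}\Bigr]
 =369\zeta_5+315\zeta_2\zeta_3+18[\lambda_4]\log2.\label{r5}
\end{gather}

\paragraph{The sum $B$ over the half-integers.}
Put $p=tu$ and $N=t^2-tu+u^2=9z^2-3p$. Then
\[
B=\prod_{m<n}\Bigl(1-\frac{N-p}{m^2}\Bigr)
  \prod_{m\le n}\Bigl(1+\frac p{m(m+3z)}\Bigr)^{-1}.
\]
Up to total degree five in $t$ and $u$, and for any shift, this gives
\begin{multline}\label{logB}
\log B=-\Bigl(Ng_2+\frac p{n^2}\Bigr)+3zp\,h_3
-\tfrac12\bigl((N-p)^2g_4+(18z^2p-p^2)h_4\bigr)\\
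+3zp(N+2p)h_5+\cdots.
\end{multline}
So the parts of $[B]$ of degrees three and five are $3zp[h_3]$ and $3zp(NU+pV)$,
where
\[
U=[h_5-g_2h_3],\qquad V=[2h_5-h_3/n^2].
\]
On the other hand, \eqref{Bhalf} with $\eps=0$ gives
$\log[B]=\sum_{j\ge2}(-1)^j\zeta_jq_j/j$, where
\[
q_j=(2^j-1)\bigl(z^j+t^j+u^j-(3z)^j\bigr)-(t-z)^j-(u-z)^j.
\]
The numbers $t-z$ and $u-z$ have sum $z$ and product $p-2z^2$, and we find
\[
q_2=-2z^2-4p,\qquad q_3=-60zp,\qquad q_5=-20zp(208z^2-23p).
\]
The parts of $[B]$ of degrees three and five are thus $20\zeta_3zp$ and
\[
zp\bigl((832z^2-92p)\zeta_5-20(z^2+2p)\zeta_2\zeta_3\bigr).
\]
Comparing the coefficients of $zp$, $z^3p$ and $zp^2$, we obtain
\begin{equation}\label{r6}
[h_3]=\tfrac{20}3\zeta_3,\qquad 27U=832\zeta_5-20\zeta_2\zeta_3,\qquad
9V=556\zeta_5-140\zeta_2\zeta_3.
\end{equation}

Now restrict to the line $t-z=ze^{i\pi/3}$, $u-z=ze^{-i\pi/3}$, on which $N=0$ and
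$p=3z^2$. There \eqref{logB} and the definition of $E$ give
\[
B=1-\frac{3z^2}{n^2}+9h_3z^3-9\lambda_4z^4+\cdots,\qquad
\partial_\eps E=\sum_{j\ge1}\lambda_j(-z)^{j-1}.
\]
Note that $\lambda_4$ appears here just as it did in \eqref{A0}. From
\eqref{Bhalf} we get
\begin{align*}
[B]&=1-7\zeta_2z^2+60\zeta_3z^3-9[\lambda_4]z^4+\cdots,\\
\partial_\eps\log[BE]&=6\log2-5\zeta_2z+15\zeta_3z^2-32\zeta_4z^3+63\zeta_5z^4+\cdots.
\end{align*}
The product of the last two series is $[B\,\partial_\eps E]$. The coefficient of
$z^4$ in $B\,\partial_\eps E$ is
$\lambda_5-3\lambda_3/n^2-9h_3\lambda_2-9\lambda_1\lambda_4$. Inserting
$\lambda_2=3g_2+2/n^2$, we arrive at
\begin{multline}\label{r7}
\Bigl[3h_5+\frac2{n^5}-\frac{27h_3}{n^2}-27g_2h_3-9\lambda_1\lambda_4\Bigr]\\
=63\zeta_5-405\zeta_2\zeta_3-54[\lambda_4]\log2.
\end{multline}
Add three times \eqref{r5} to \eqref{r7}. Both $\lambda_1\lambda_4$ and $\log2$
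cancel. With $W=[33h_5+4/n^5]$, what remains is
\[
2W+27U-27V=1170\zeta_5+540\zeta_2\zeta_3.
\]
By \eqref{r6} it follows that
\begin{equation}\label{r8}
\begin{gathered}
W=1003\zeta_5+70\zeta_2\zeta_3,\\
\Bigl[\frac{33h_3}{n^2}+\frac8{n^5}\Bigr]=2W-33V=\tfrac{98}3(20\zeta_2\zeta_3-\zeta_5).
\end{gathered}
\end{equation}

\paragraph{The sum $B$ near the integers.}
By \eqref{logB},
\[
B=1-(t^2-tu+u^2)g_2-\frac{tu}{n^2}+tu(t+u)h_3+\cdots,
\]
and $\av f_{-u}=\av f-u\,\partial_\xi\av f_\xi+O(u^2)$ for each coefficient $f$.
On the right of \eqref{Bint} we have $\log R=\sum_{j\ge2}(-1)^j\zeta_jR_j/j$, where
\[
R_j=d^j-(3d)^j+(3d+u)^j-(2d+u)^j+(-1)^j(2^j-1)\bigl(u^j-(d+u)^j\bigr).
\]
Since $t=3d+2u$, this gives
\[
R_2=-2dt,\qquad R_3=12dtu,\qquad R_5=20dtu(8d^2+3du+4u^2).
\]
So $(1-R)/(3dt)$ begins with $\frac13\zeta_2+\frac43\zeta_3u$, and its part of
degree three is
\[
\tfrac4{27}\zeta_5\,u(8t^2-23tu+50u^2)-\tfrac49\zeta_2\zeta_3\,tu(t-2u).
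\]
In degree three, the factor $c(-u)=1+O(u^2)$ affects only the coefficient of
$u^3$. The coefficients of $t^2u$ and $tu^2$ in \eqref{Bint} are therefore
\begin{align*}
\av{h_3}+\partial_\xi\av{g_2}_\xi&=\tfrac{32}{27}\zeta_5-\tfrac49\zeta_2\zeta_3,\\
\av{h_3}-\partial_\xi\av{g_2}_\xi+\partial_\xi\av{n^{-2}}_\xi
 &=-\tfrac{92}{27}\zeta_5+\tfrac89\zeta_2\zeta_3.
\end{align*}
By \eqref{F5} and \eqref{values},
$\partial_\xi\av{g_2}_\xi=\frac{29}{27}\zeta_5-\frac23\zeta_2\zeta_3$. By
\eqref{D}, $\partial_\xi\av{n^{-2}}_\xi=-2\av{D/n^2+1/n^3}$. Hence
\begin{equation}\label{r9}
\av{h_3}=\tfrac19(\zeta_5+2\zeta_2\zeta_3),\qquad
\av{D/n^2+1/n^3}=\tfrac{11}9\zeta_5.
\end{equation}

\section{Results}

We list the identities in the order of \cite[Section~5]{Abl}. In the arXiv text of
that list, \eqref{T13} and \eqref{T14} are misprinted with $S_2(2k)$ in place of
$S_1(2k)$, and the fraction $\frac{55}{18}$ is mistyped. We state these two
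identities as Sun conjectured them \cite[(3.16), (3.17)]{Sun}.

\begin{theorem}[conjectured by Sun, first proved by Ablinger]\label{main}
The following identities hold.

\noindent Weight 2:
\begin{equation}
\sum_{k=0}^\infty\frac{\cb}{(2k+1)16^k}\Bigl(3S_1(2k+1)+\frac4{2k+1}\Bigr)=8C.
\tag{T1}\label{T1}
\end{equation}
Weight 3:
\begin{align}
\sum_{k=1}^\infty\frac{S_1(2k)+2/(3k)}{k^2\cb}&=\zeta_3,\tag{T2}\label{T2}\\
\sum_{k=1}^\infty\frac{S_1(2k)+2S_1(k)}{k^2\cb}&=\frac53\zeta_3,\tag{T3}\\
\sum_{k=1}^\infty\frac{S_1(2k)+17S_1(k)}{k^2\cb}&=\frac52\sqrt3\,\pi K,\tag{T4}\\
\sum_{k=1}^\infty\frac{2^k\bigl(2S_1(2k)-3S_1(k)+2/k\bigr)}{k^2\cb}&=\frac74\zeta_3,\tag{T5}\\
\sum_{k=1}^\infty\frac{2^k\bigl(6S_1(2k)-11S_1(k)+8/k\bigr)}{k^2\cb}&=2\pi C,\tag{T6}\\
\sum_{k=1}^\infty\frac{2^k\bigl(2S_1(2k)-7S_1(k)+2/k\bigr)}{k^2\cb}&=-\frac{\pi^2}2\log2,\tag{T7}\\
\sum_{k=1}^\infty\frac{3^k\bigl(6S_1(2k)-8S_1(k)+5/k\bigr)}{k^2\cb}&=\frac{26}3\zeta_3,\tag{T8}\\
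\sum_{k=1}^\infty\frac{3^k\bigl(6S_1(2k)-10S_1(k)+7/k\bigr)}{k^2\cb}&=2\sqrt3\,\pi K,\tag{T9}\\
\sum_{k=1}^\infty\frac{3^k\bigl(S_1(k)+1/(2k)\bigr)}{k^2\cb}&=\frac{\pi^2}3\log3.
\tag{T10}\label{T10}
\end{align}
Weight 4:
\begin{equation}
\sum_{k=0}^\infty\frac{\cb\,O_3(k)}{(2k+1)16^k}=\frac5{18}\pi\zeta_3.\tag{T11}\label{T11}
\end{equation}
Weight 5:
\begin{align}
\sum_{k=1}^\infty\frac{S_1(2k)-S_1(k)+2/k}{k^4\cb}&=\frac{11}9\zeta_5,\tag{T12}\label{T12}\\
\sum_{k=1}^\infty\frac{3S_1(2k)-102S_1(k)+28/k}{k^4\cb}&=-\frac{55}{18}\pi^2\zeta_3,
 \tag{T13}\label{T13}\\
\sum_{k=1}^\infty\frac{97S_1(2k)-163S_1(k)+227/k}{k^4\cb}&=\frac{165}8\sqrt3\,\pi L,
 \tag{T14}\label{T14}\\
\sum_{k=1}^\infty\frac{S_3(k)}{k^2\cb}&=\frac{\zeta_5+2\zeta_2\zeta_3}9,\tag{T15}\label{T15}\\
\sum_{k=0}^\infty\frac{\cb}{(2k+1)16^k}\Bigl(3O_4(k)-\frac1{(2k+1)^4}\Bigr)
 &=\frac{121\pi^5}{17280}.\tag{T16}\label{T16}
\end{align}
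Weight 6:
\begin{align}
\sum_{k=1}^\infty\frac{S_2(k-1)-1/k^2}{k^4\cb}&=-\frac{313\pi^6}{612360},\tag{T17}\label{T17}\\
\sum_{k=1}^\infty\frac{3S_4(k)-1/k^4}{k^2\cb}&=\frac{163\pi^6}{136080},\tag{T18}\label{T18}\\
\sum_{k=0}^\infty\frac{\cb}{(2k+1)16^k}\Bigl(33O_5(k)+\frac4{(2k+1)^5}\Bigr)
 &=\frac{35}{288}\pi^3\zeta_3+\frac{1003}{96}\pi\zeta_5,\tag{T19}\label{T19}\\
\sum_{k=0}^\infty\frac{\cb}{(2k+1)^316^k}\Bigl(33O_3(k)+\frac8{(2k+1)^3}\Bigr)
 &=\frac{245}{216}\pi^3\zeta_3-\frac{49}{144}\pi\zeta_5.\tag{T20}\label{T20}
\end{align}
\end{theorem}

\begin{proof}
\emph{Weight 2.} With $n=k+\frac12$, the bracket in \eqref{T1} is
$3S_1(2n-1)+7/(2n)$. By \eqref{w}, \eqref{F6} and \eqref{values}, the sum is
\[
12\Cl_2(\tfrac{5\pi}6)-6\Cl_2(\tfrac{2\pi}3)+7\Cl_2(\tfrac\pi3)=8C.
\]

\emph{Weight 3.} The angles $\theta=\frac\pi3,\frac\pi2,\frac{2\pi}3$ give
$x^2=1,2,3$. There \eqref{F4}, \eqref{F2} and \eqref{F1} take the following values.
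\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
x^2&F_D&F_{g_1}&F_{1/n}\\ \hline
1&\frac23\zeta_3&\frac{11}9\zeta_3-\frac{\sqrt3}3\pi K&\frac{\sqrt3}2\pi K-\frac43\zeta_3\\
2&\frac{\pi^2}{16}\log2+\frac{35}{32}\zeta_3&\frac{21}8\zeta_3-\pi C
 &\frac{\pi^2}8\log2+\pi C-\frac{35}{16}\zeta_3\\
3&\frac{\pi^2}9\log3+\frac{13}9\zeta_3&\frac{13}3\zeta_3-\sqrt3\,\pi K
 &\frac{2\pi^2}9\log3+\frac{2\sqrt3}3\pi K-\frac{26}9\zeta_3
\end{array}
\]
Each of \eqref{T2}--\eqref{T10} follows by inserting one row into
\[
\sum_{k=1}^\infty\frac{x^{2k}\bigl(a_1S_1(2k)+a_2S_1(k)+a_3/k\bigr)}{k^2\cb}
=a_1F_D+(a_1+a_2)F_{g_1}+(a_2+a_3)F_{1/n}.
\]

\emph{Binomial sums of weights 4 to 6.} By \eqref{dict}, the left sides of
\eqref{T11}, \eqref{T16}, \eqref{T19} and \eqref{T20} are
\[
\frac\pi{24}[h_3],\qquad\frac\pi{48}[\lambda_4],\qquad\frac\pi{96}W,\qquad
\frac\pi{96}\Bigl[\frac{33h_3}{n^2}+\frac8{n^5}\Bigr].
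\]
These are evaluated in \eqref{r6}, \eqref{r4} and \eqref{r8}.

\emph{Inverse binomial sums of weights 5 and 6.} The identities \eqref{T15} and
\eqref{T12} are \eqref{r9}, while \eqref{T17} is \eqref{r1} and \eqref{T18} is
\eqref{r2}. From \eqref{r9}, \eqref{r3}, \eqref{F3} and \eqref{values} we also have
\begin{align*}
J_1&:=\av{D/n^2+1/n^3}=\tfrac{11}9\zeta_5,\\
J_2&:=\av{9h_1/n^2-2/n^3}=\tfrac13\zeta_5+\tfrac53\zeta_2\zeta_3,\\
J_3&:=\av{1/n^3}=\av{h_3}-\av{g_3}
   =\tfrac{9\sqrt3}8\pi L+\tfrac23\zeta_2\zeta_3-\tfrac{19}3\zeta_5.
\end{align*}
The last line recovers a formula of Zucker \cite{Zucker}. The left sides of
\eqref{T13} and \eqref{T14} are
\[
3J_1-11J_2=-\tfrac{55}{18}\pi^2\zeta_3,\qquad
97J_1-\tfrac{22}3J_2+\tfrac{55}3J_3=\tfrac{165}8\sqrt3\,\pi L.\qedhere
\]
\end{proof}

\end{document}
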